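\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ex}{\mathrm{ex}}

\title[Rational Exponents for Colour Isomorphic Copies]{Rational Exponents for Colour Isomorphic Copies in Proper Edge Colourings of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_k(n,H)$ be the least number of colours in a proper edge colouring of $K_n$ without $k$ vertex disjoint colour isomorphic copies of $H$. Liu and Yang bounded $f_2(n,H)$ from above when $H$ is a large power of a balanced rooted tree. We extend their bound to every $k$ and every rooted graph, and we show that it is attained at every rational density at least $1$. Thus each rational in $[1,\frac{k}{k-1}]$ is the exponent of $f_k(n,H)$ for a single bipartite graph $H$. The case $k=2$ proves a conjecture of Xu and Ge.
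\end{abstract}

\maketitle

\section{Introduction}
Conlon and Tyomkyn~\cite{CT} asked how many colours a proper edge colouring of $K_n$ needs if no coloured copy of a given graph is to be repeated. Two subgraphs of an edge coloured graph are \emph{colour isomorphic} if some isomorphism between them preserves the colour of each edge.

\begin{definition}[\cite{CT}]
For a graph $H$ and $k\geq2$, let $f_k(n,H)$ be the least number of colours in a proper edge colouring of $K_n$ in which no $k$ vertex disjoint copies of $H$ are pairwise colour isomorphic.
\end{definition}

Xu and Ge~\cite[Conjecture 3.1]{XG} conjectured that for every rational $\beta\in(1,2)$ there is a single bipartite graph $H$ with $f_2(n,H)=\Theta(n^\beta)$. The natural candidates for $H$ are the rooted powers of Bukh and Conlon~\cite{BC}.

\begin{definition}
A rooted graph is a graph $F$ with at least one edge, together with a non-empty independent set $R$ of roots. If $F$ has $a$ unrooted vertices and $b$ edges, its density is $\rho_F=b/a$. It is balanced if every set $S$ of unrooted vertices is incident with at least $\rho_F|S|$ edges. The power $F^K$ consists of $K$ copies of $F$ which agree on $R$ and are otherwise disjoint.
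\end{definition}

The main theorem of Liu and Yang~\cite{LY} states that if $T$ is a balanced rooted tree of density $b/a\leq2$, then $f_2(n,T^K)=O(n^{2a/b})$ for large $K$. Matching lower bounds were given for theta graphs with paths of length three in~\cite{CT}, and for $1$-subdivisions of complete bipartite graphs in~\cite{LY}. The exponents obtained there all have the form $1+\frac1s$. Related lower bounds are those of Janzer~\cite{J}, who showed that $f_k(n,C_{2\ell})=\Omega(n^{\frac{k}{k-1}\cdot\frac{\ell-1}{\ell}})$, and of Xu and Ge~\cite{XG} for $1$-subdivisions of cliques.

We first extend the upper bound to any number of copies and to any rooted graph, balanced or not.

\begin{theorem}\label{upper}
Let $k\geq 2$ and let $F$ be a rooted graph of density $b/a$. Then for all sufficiently large $K$,
\begin{equation}
f_k(n,F^K)=O\big(n+n^{\frac{k}{k-1}\cdot\frac ab}\big).
\end{equation}
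\end{theorem}

Our main result is that this bound is attained at every rational density at least $1$.

\begin{theorem}\label{main}
For every rational $\alpha\in(0,1]$ there is a connected, bipartite, balanced rooted graph $F$ of density $1/\alpha$ such that, for every $k\geq2$ and all sufficiently large $K$,
\begin{equation}
f_k(n,F^K)=\Theta\big(n+n^{\frac{k}{k-1}\alpha}\big).
\end{equation}
If $\alpha<1$, then a single $K$ serves for all $k\geq 2$.
\end{theorem}

The case $k=2$ of the following corollary proves the conjecture of Xu and Ge.

\begin{coro}\label{exponents}
Let $k\geq2$. For every rational $\beta\in[1,\frac{k}{k-1}]$ there is a connected bipartite graph $H$ with $f_k(n,H)=\Theta(n^\beta)$. Moreover, a rational $\beta$ occurs in this way for a graph $H$ containing a cycle if and only if $1\leq\beta<\frac{k}{k-1}$.
\end{coro}

The rooted graphs in Theorem~\ref{main} need not be trees, but the proof also gives a new family of trees for which the bound of Liu and Yang is tight.

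\begin{coro}\label{spider}
Let $\ell,m\geq1$, and let $T$ be the spider with $m$ legs of length $\ell$ and one further leg of length $1$, rooted at the ends of its legs. Then for $k\geq2$ and all sufficiently large $K$,
\begin{equation}
f_k(n,T^K)=\Theta\big(n+n^{\frac{k}{k-1}(1-\frac{m}{m\ell+1})}\big).
\end{equation}
\end{coro}

Our graphs are, up to the removal of some edges and vertices, those used in the recent solution of the rational exponents conjecture for Tur\'an numbers. That solution was found by an AI model~\cite{AB} and is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan~\cite{RE}. It builds on~\cite{BC,CJL,ES,KKL}. We take from~\cite{RE} the recursive construction and the outline of the inductive step.

A Tur\'an bound does not by itself bound $f_k$. It gives a copy of $H$ in an auxiliary graph whose vertices are $k$-tuples, whereas we need a copy whose tuples are pairwise disjoint. Whether such a transfer is always possible is asked in~\cite[Problem A]{LY}. The argument of~\cite{RE} keeps paths disjoint by arranging that short paths are determined by their ends, and this gives no control over paths which share only one coordinate of an internal vertex. We therefore prove a stronger statement by induction, in which both vertices and edges carry labels that must not repeat. The step is made possible by two estimates on closed walks, Lemmas~\ref{label_count} and~\ref{few_cycles}. The idea of controlling conflicts by counting closed walks is due to Janzer~\cite{J}.

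Section 2 collects the tools that we quote. Theorem~\ref{upper} is proved in Section 3, and Theorem~\ref{main} and its corollaries in Section 4. Section 5 discusses further consequences and what remains open.

\section{Preliminaries}
We always have $f_k(n,H)\geq n-1$. Also, $f_k(n,H)$ does not increase when $k$ increases or when $H$ is replaced by a graph containing it.

An edge colouring is \emph{$C$-bounded} if each colour class has maximum degree at most $C$. Splitting the colour classes by Vizing's theorem gives the following.

\begin{lemma}[Proposition 2.4 of~\cite{CT}]\label{bounded}
If some $C$-bounded colouring of $E(K_n)$ with $Q$ colours has no $k$ vertex disjoint colour isomorphic copies of $H$, then $f_k(n,H)\leq(C+1)Q$.
\end{lemma}

We use the regularisation lemma of Erd\H os and Simonovits~\cite{ES} in the following form. The usual assumption that $N$ is large is implied by $C$ being large.

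\begin{lemma}[see Proposition 2.7 of~\cite{JS}]\label{regular}
For every $\gamma\in(0,1)$ there are $D$ and $C_0$ with the following property. If $C\geq C_0$, then every graph with $N\geq 1$ vertices and at least $CN^{1+\gamma}$ edges has a subgraph with $m\geq1$ vertices, minimum degree $\delta\geq Cm^\gamma/D$ and maximum degree at most $D\delta$.
\end{lemma}

The last two lemmas are the standard ingredients of Bukh's random polynomial method~\cite{B}.

\begin{lemma}\label{independent}
The values of a uniformly random polynomial of degree at most $d$ in $j$ variables over $\F_q$ at any $m\leq d+1$ distinct points of $\F_q^j$ are independent and uniform.
\end{lemma}
\begin{proof}
For each of the points, some product of $m-1$ affine functions vanishes at the others and not at that point. Hence the linear evaluation map is onto $\F_q^m$.
\end{proof}

A variety has \emph{complexity at most $M$} if it is the common zero set of at most $M$ polynomials of degree at most $M$ in at most $M$ variables.

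\begin{lemma}[Lemma 2.7 of~\cite{BC}]\label{dichotomy}
For every $M$ there is $C$ such that the following holds for all sufficiently large $q$. If $\mathcal W,\mathcal W'$ are varieties over $\overline{\F}_q$ of complexity at most $M$, both defined over $\F_q$, then $\mathcal W(\F_q)\setminus\mathcal W'(\F_q)$ has either at most $C$ or at least $q/2$ elements.
\end{lemma}

\section{Upper Bounds}
In this section we prove Theorem~\ref{upper}. The colouring is of the kind used in~\cite{CT,LY}, and the moment computation extends the one in~\cite{LY}.

We may assume that $F$ is balanced. Indeed, choose a non-empty set $U$ of unrooted vertices for which $F'=F[U\cup R]$ has the largest density. For $S\subset U$, at most $\rho_{F'}|U\setminus S|$ edges of $F'$ avoid $S$, so $F'$ is balanced. Since $\rho_{F'}\geq\rho_F$ and $(F')^K\subset F^K$, the result for $F'$ implies the result for $F$.

Let $F$ have $r$ roots, $a$ unrooted vertices and $b$ edges, and put
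\begin{equation}
p=(k-1)b,\qquad c=\max\{ka,p\},\qquad t=pkr+p+c+1,\qquad d=kbt.
\end{equation}
Let $q$ be a large prime, and let $\Phi:\F_q^p\times\F_q^p\to\F_q^c$ have as its coordinates independent uniformly random polynomials of degree at most $d$. Fix a linear order on $\F_q^p$. In the complete graph on $\F_q^p$, give the edge $xy$ with $x<y$ the colour $\Phi(x,y)$. All constants in this section depend only on $F$ and $k$.

\begin{prop}\label{no_repeats}
There is a constant $K_0$ such that, with probability $1-o(1)$ as $q\to\infty$, this colouring has no $k$ vertex disjoint colour isomorphic copies of $F^{K_0}$.
\end{prop}
\begin{proof}
Let $kF$ be the disjoint union of $k$ copies of $F$. Fix an orientation $\sigma$ of its edges and an injection $X$ from its $kr$ roots to $\F_q^p$. An injection $\psi:V(kF)\to\F_q^p$ sends each arc $(u,v)$ to the pair $(\psi(u),\psi(v))$, and we call $\Phi(\psi(u),\psi(v))$ the value of that arc. Let $\mathcal C=\mathcal C(X,\sigma)$ be the set of injections extending $X$ under which, for each edge of $F$, its $k$ copies have the same value.

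We claim that $\E|\mathcal C|^t=O(1)$. Consider injections $\psi_1,\dots,\psi_t$ extending $X$. Let $S_j$ be the set of unrooted vertices of $kF$ whose image under $\psi_j$ lies outside the images of $\psi_1,\dots,\psi_{j-1}$. The number of sequences with prescribed sets $S_1,\dots,S_t$ is
\begin{equation}\label{sequences}
O\big(q^{p(|S_1|+\dots+|S_t|)}\big).
\end{equation}

Fix such a sequence and an index $j$, and call an arc \emph{new} if it is incident with $S_j$. By balancedness there are at least $\frac ba|S_j|$ new arcs. The map $\psi_j$ sends different arcs to different pairs, and no earlier map uses the pair of a new arc. Condition on the values of all arcs under $\psi_1,\dots,\psi_{j-1}$, and on the values under $\psi_j$ of the arcs that are not new. By Lemma~\ref{independent}, the values of the new arcs remain independent and uniform.

If an edge of $F$ has $m$ new copies, then its $k$ copies have equal values with conditional probability at most
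\[
q^{-c\min\{m,k-1\}}\leq q^{-cm(k-1)/k}.
\]
These events are conditionally independent for different edges. Hence $\psi_j\in\mathcal C$ has conditional probability at most
\[
q^{-\frac{c(k-1)b}{ka}|S_j|}\leq q^{-p|S_j|}.
\]
Multiplying over $j$ and comparing with (\ref{sequences}) proves the claim.

The set $\mathcal C$ has the form $\mathcal W(\F_q)\setminus\mathcal W'(\F_q)$. Here the variables are the images of the unrooted vertices, $\mathcal W$ is defined by the equalities between values, and $\mathcal W'$ is the union of the affine subspaces on which two vertices of $kF$ have the same image. Both varieties have bounded complexity. By Lemma~\ref{dichotomy} and Markov's inequality, there is a constant $C$ with
\[
\mathbb P(|\mathcal C|>C)\leq\mathbb P(|\mathcal C|\geq q/2)=O(q^{-t}).
\]
There are at most $2^{kb}q^{pkr}$ pairs $(X,\sigma)$. So with probability $1-o(1)$ we have $|\mathcal C(X,\sigma)|\leq C$ for all of them.

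Now $k$ vertex disjoint colour isomorphic copies of $F^{K}$ give $K$ distinct injections of $kF$ which agree on the roots, and under which corresponding edges have equal colours. Each belongs to $\mathcal C(X,\sigma)$, where $X$ is their common restriction to the roots and $\sigma$ directs each edge towards the end with the larger image. Therefore $K\leq2^{kb}C$, and any larger $K_0$ will do.
\end{proof}

\begin{prop}\label{is_bounded}
There is a constant $C'$ such that the colouring is $C'$-bounded with probability $1-o(1)$.
\end{prop}
\begin{proof}
Fix $x\in\F_q^p$ and $z\in\F_q^c$, and let $Y$ be either $\{y:\Phi(x,y)=z\}$ or $\{y:\Phi(y,x)=z\}$. Since $c\geq p$, Lemma~\ref{independent} gives
\[
\E|Y|^t\leq\sum_{j=1}^tj^tq^{(p-c)j}=O(1).
\]
By Lemma~\ref{dichotomy} and Markov's inequality, $|Y|$ exceeds a suitable constant with probability $O(q^{-t})$. A union bound over the $2q^{p+c}$ sets $Y$ finishes the proof.
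\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For large $n$, take a prime $q$ with $n^{1/p}\leq q\leq2n^{1/p}$ and a colouring satisfying both propositions. Restrict it to $n$ vertices and apply Lemma~\ref{bounded}. For $K\geq K_0$ we obtain $f_k(n,F^K)=O(q^c)=O(n^{c/p})$, and $c/p=\max\{1,\frac{k}{k-1}\cdot\frac ab\}$.
\end{proof}

\section{Lower Bounds}
We begin with the statement that will be carried through the induction. The word \emph{clean} is borrowed from~\cite{LY}, where it refers to copies made of disjoint pairs.

\begin{definition}
An $s$-labelled graph is a graph in which every vertex and every edge carries a non-empty set of at most $s$ labels, subject to the following conditions.
\begin{enumerate}
\item[(L1)] For every vertex $v$ and label $z$, at most $s$ neighbours of $v$ and at most $s$ edges at $v$ carry $z$.
\item[(L2)] Adjacent vertices have no common label, and no label is carried by both a vertex and an edge.
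\end{enumerate}
A subgraph is clean if the label sets of all its vertices and edges are pairwise disjoint.
\end{definition}

\begin{definition}
Let $0<\alpha\leq1$. A graph $H$ is $\alpha$-embeddable if for every $s$ there is $C$ such that every $s$-labelled graph with $N\geq1$ vertices and at least $CN^{2-\alpha}$ edges contains a clean copy of $H$.
\end{definition}

Subgraphs of $\alpha$-embeddable graphs are $\alpha$-embeddable. The link with colourings is an auxiliary graph that goes back to~\cite{CT}.

\begin{lemma}\label{transfer}
If $H$ is $\alpha$-embeddable, then $f_k(n,H)=\Omega(n^{\frac{k}{k-1}\alpha})$ for every $k\geq2$.
\end{lemma}
\begin{proof}
Let $n$ be large, and take a proper colouring of $E(K_n)$ with $Q$ colours and no $k$ vertex disjoint colour isomorphic copies of $H$. As $\frac{k}{k-1}\alpha\leq2$, we may assume that $Q\leq n^2/(10k)$.

Fix disjoint sets $X,Y$ of $\lfloor n/2\rfloor$ vertices. Define a bipartite graph $G$ whose two classes are the $k$-tuples of distinct elements of $X$ and the $k$-tuples of distinct elements of $Y$. Join $(x_1,\dots,x_k)$ to $(y_1,\dots,y_k)$ if the edges $x_1y_1,\dots,x_ky_k$ have the same colour. Label each tuple by its $k$ entries, and give each edge of $G$ a new label of its own.

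Since the colouring is proper, a neighbour of a given tuple is determined by any one of its entries together with the position of that entry. Thus $G$ is $k$-labelled. A clean copy of $H$ in $G$ would give $k$ vertex disjoint colour isomorphic copies of $H$, one in each coordinate. So there is none, and since $v(G)\leq n^k$ we get $e(G)=O(n^{k(2-\alpha)})$.

On the other hand, suppose that colour $i$ appears on $m_i$ edges between $X$ and $Y$. These edges form a matching, and $\sum_im_i\geq n^2/5$. By convexity,
\[
e(G)\geq\sum_{i=1}^Q\max\{m_i-k,0\}^k\geq Q\Big(\frac{n^2}{10Q}\Big)^k.
\]
The two estimates give $Q^{k-1}=\Omega(n^{k\alpha})$.
\end{proof}

We next recall the operation from~\cite{RE}. Let $H$ be a connected bipartite graph with at least one edge, and let $\ell\geq1$. The graph $H(\ell)$ is obtained by replacing the edges of $H$ with internally disjoint paths of length $\ell$ and adding two new vertices, the \emph{hubs}. One hub is joined to every vertex of the first class of $H$, and the other to every vertex of the second class. The graph $H(\ell)$ is again connected and bipartite. Most of this section is devoted to the following labelled counterpart of~\cite[Theorem 1.3]{RE}.

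\begin{theorem}\label{step}
If $H$ is $\alpha$-embeddable, then $H(\ell)$ is $\big(1-\frac1{\ell+\alpha}\big)$-embeddable.
\end{theorem}

Let $G$ be an $s$-labelled graph with $N$ vertices, maximum degree $\Delta$ and adjacency matrix $A$. The \emph{terms} of a walk $x_0x_1\dots x_\ell$ are its $\ell+1$ vertices and $\ell$ edges, listed by position. Its \emph{interior} consists of all terms except the first and the last vertex. A walk is \emph{clean} if terms in different positions have disjoint label sets; for a closed walk we count the common first and last vertex once. Since label sets are non-empty, a clean walk repeats no vertex.

Let $w_\ell(x,y)$ be the number of walks of length $\ell$ from $x$ to $y$. Let $w_\ell^z(x,y)$ be the number of these in which some interior term carries the label $z$. Finally, put
\[
h_\ell=\sum_{x,y}w_\ell(x,y)^2=\operatorname{tr}A^{2\ell},
\]
which is the number of closed walks of length $2\ell$.

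The first estimate bounds the number of pairs of walks that have the same ends and share a label. Convexity arguments of a similar kind are used for rainbow cycles in~\cite{JSu,KLLT}.

\begin{lemma}\label{label_count}
For every $\ell\geq2$,
\begin{equation}
\sum_{x,y,z}w^z_\ell(x,y)^2\leq4\ell^2s^2\Delta h_{\ell-1}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the Frobenius norm. For every real symmetric matrix $B$ and all integers $i,j\geq0$,
\begin{equation}\label{shift}
\|A^iBA^j\|\leq\|BA^{i+j}\|.
\end{equation}
To see this, assume $i+j>0$ and work in an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_1,\dots,\lambda_N$. By the weighted AM--GM inequality and the symmetry of $B$,
\[
\sum_{u,v}B_{uv}^2\lambda_u^{2i}\lambda_v^{2j}
\leq\sum_{u,v}B_{uv}^2\,\frac{i\lambda_u^{2(i+j)}+j\lambda_v^{2(i+j)}}{i+j}
=\sum_{u,v}B_{uv}^2\lambda_v^{2(i+j)},
\]
which is (\ref{shift}).

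Let $I_z$ be the diagonal $0/1$ matrix of the vertices carrying $z$, and let $A_z$ be the adjacency matrix of the edges carrying $z$. For $1\leq i\leq\ell-1$, the walks with $z$ on $x_i$ are counted by the entries of $A^{i-1}(AI_zA)A^{\ell-1-i}$. For $0\leq i\leq\ell-1$, the walks with $z$ on $x_ix_{i+1}$ are counted by the entries of $A^iA_zA^{\ell-1-i}$. By (\ref{shift}), each of these matrices has norm at most $\|M_zA^{\ell-1}\|$, where $M_z=AI_z$ in the first case and $M_z=A_z$ in the second.

In both cases $M_z$ is a $0/1$ matrix with at most $s$ ones in each row, by (L1), and $\sum_zM_z\leq sA$ entrywise. So for every vector $\xi$, the Cauchy--Schwarz inequality gives
\[
\sum_z|M_z\xi|^2\leq s\sum_{x,y,z}M_z(x,y)\xi_y^2\leq s^2\Delta|\xi|^2.
\]
Applying this to the columns of $A^{\ell-1}$ yields $\sum_z\|M_zA^{\ell-1}\|^2\leq s^2\Delta h_{\ell-1}$. Finally, $w^z_\ell(x,y)$ is at most the sum of the counts for the $2\ell-1$ interior positions. One more use of the Cauchy--Schwarz inequality gives the bound $(2\ell-1)^2s^2\Delta h_{\ell-1}$.
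\end{proof}

To use Lemma~\ref{label_count} we need a bound on the total number of closed walks. The corresponding lemmas in~\cite{CJL,RE} control only most of the paths. The point of the next proof is that a random closed walk can be rotated by one step without changing its distribution.

\begin{lemma}\label{few_cycles}
For all $\ell,s,t\geq1$ there is $L$ such that, if the $s$-labelled graph $G$ has no clean copy of $K_{t,t}(\ell)$, then $h_\ell\leq LN\Delta^\ell$.
\end{lemma}
\begin{proof}
Since $h_1\leq N\Delta$, we may assume that $\ell\geq2$. We may also assume that $G$ has an edge. Implied constants in this proof depend only on $\ell,s,t$. Put
\[
\eta=\big(4\ell^2s^2\Delta h_{\ell-1}/h_\ell\big)^{1/2},
\]
and let $\mu$ be the distribution on ordered pairs of vertices given by $\mu(x,y)=w_\ell(x,y)^2/h_\ell$. We shall use the following observation twice.

\smallskip
\noindent$(*)$ \emph{Let $(x,y)$ have law $\mu$, and let $Z$ be a random set of at most $m$ labels. Suppose that, conditionally on $(x,y,Z)$, the walk $P$ is uniform among the walks of length $\ell$ from $x$ to $y$. Then the interior of $P$ carries a label from $Z$ with probability at most $m\eta$.}
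\smallskip

Indeed, by the Cauchy--Schwarz inequality and Lemma~\ref{label_count}, this probability is at most
\[
m\,\E\max_z\frac{w_\ell^z(x,y)}{w_\ell(x,y)}
\leq m\Big(\frac1{h_\ell}\sum_{x,y,z}w^z_\ell(x,y)^2\Big)^{1/2}\leq m\eta.
\]

Let $c_0c_1\dots c_{2\ell-1}c_0$ be a uniformly random closed walk of length $2\ell$, with indices taken modulo $2\ell$. For each $i$, the pair $(c_i,c_{i+\ell})$ has law $\mu$. Given this pair, the two halves into which it cuts the walk are independent and uniform. Any two different edge positions lie in the interiors of opposite halves for some $i$. The same holds for any two different, non-consecutive vertex positions. By $(*)$, the terms in two such positions share a label with probability at most $s\eta$. By (L2), no other pair of terms can share a label. Hence
\begin{equation}\label{clean_cycle}
\mathbb P(c_0c_1\dots c_{2\ell-1}c_0\text{ is not clean})=O(\eta).
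\end{equation}

We now build a random homomorphic image of $K_{t,t}(\ell)$. Choose $(u,v)$ according to $\mu$. Then choose independent uniform walks $P_1,\dots,P_t,P_1',\dots,P_t'$ of length $\ell$ from $u$ to $v$. Any one of these, followed by the reverse of any other, is a uniformly random closed walk of length $2\ell$. Let $x_i$ be the second vertex of $P_i$, and let $y_j$ be the penultimate vertex of $P_j'$. The vertices $u,v,x_i,y_j$ and the edges $ux_i,y_jv$, for $1\leq i,j\leq t$, form the \emph{frame}. Any two members of this list occupy different positions on one of the closed walks just described. By (\ref{clean_cycle}), their label sets are pairwise disjoint with probability $1-O(\eta)$.

On the closed walk formed by $P_i$ and $P_j'$, the vertices $x_i$ and $y_j$ are in positions $1$ and $\ell+1$. Therefore $(x_i,y_j)$ has law $\mu$. Given all previous choices, choose independently for each $(i,j)$ a uniform walk $W_{ij}$ of length $\ell$ from $x_i$ to $y_j$. The walk $W_{ij}$ is distributed as one half of a uniformly random closed walk, so it is clean with probability $1-O(\eta)$. Apply $(*)$ to $W_{ij}$, taking for $Z$ the set of labels on the frame and on the interiors of the other walks $W_{i'j'}$. It shows that the interior of $W_{ij}$ avoids all these labels with probability $1-O(\eta)$.

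Thus, with probability $1-O(\eta)$, the frame and the walks $W_{ij}$ form a clean copy of $K_{t,t}(\ell)$ with hubs $u$ and $v$. As there is no such copy, $\eta=\Omega(1)$, that is, $h_\ell=O(\Delta h_{\ell-1})$. H\"older's inequality, applied to the eigenvalues of $A$, gives $h_{\ell-1}\leq N^{1/\ell}h_\ell^{1-1/\ell}$. Together these imply $h_\ell=O(N\Delta^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Put $\gamma=1/(\ell+\alpha)\in(0,1)$ and fix $s$. Suppose that an $s$-labelled graph $G$ with $N$ vertices and at least $CN^{1+\gamma}$ edges has no clean copy of $H(\ell)$. We derive a contradiction when $C$ is large. All implied constants below may depend on $H,\alpha,\ell,s$, but not on $C$.

By Lemma~\ref{regular}, after passing to a subgraph and renaming, we may assume that $G$ has minimum degree $\delta=\Omega(CN^\gamma)$ and maximum degree $\Delta=O(\delta)$. Since $H(\ell)\subset K_{t,t}(\ell)$ for $t=v(H)$, Lemma~\ref{few_cycles} applies. Combining it with Lemma~\ref{label_count} for walks of length $\ell+1$, we obtain
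\begin{equation}\label{two_moments}
\sum_{x,y}w_\ell(x,y)^2=O(N\delta^\ell),\qquad
\sum_{x,y,z}w^z_{\ell+1}(x,y)^2=O(N\delta^{\ell+1}).
\end{equation}

\emph{Step 1: many good walks.} The \emph{core} of a walk $x_0x_1\dots x_{\ell+2}$ is the interior of $x_1\dots x_{\ell+1}$. Let $M$ be a positive integer, to be fixed shortly. Call the walk \emph{good} if it is clean and
\begin{enumerate}[(a)]
\item $w_\ell(x_1,x_{\ell+1})\leq M$;
\item $w^z_{\ell+1}(x_0,x_{\ell+1})\leq M$ and $w^z_{\ell+1}(x_1,x_{\ell+2})\leq M$ for every label $z$ on its core.
\end{enumerate}
There are at least $N\delta^{\ell+2}$ walks of length $\ell+2$. In a walk that is not clean, for some $i$ the vertex $x_i$ or the edge $x_{i-1}x_i$ carries a label which already appears on $x_0\dots x_{i-1}$. By (L1) this leaves $O(1)$ choices for $x_i$, so there are $O(N\delta^{\ell+1})$ such walks. The number of walks violating (a) or (b) is at most
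\[
\frac{\Delta^2}{M}\sum_{x,y}w_\ell(x,y)^2+\frac{2\Delta}{M}\sum_{x,y,z}w^z_{\ell+1}(x,y)^2=O\Big(\frac{N\delta^{\ell+2}}{M}\Big),
\]
by (\ref{two_moments}). We can therefore fix $M$, independently of $C$, so that for large $C$ there are at least $\frac12N\delta^{\ell+2}$ good walks.

\emph{Step 2: choosing the hubs.} Divide the terms of a walk into five zones:
\[
\{x_0\},\qquad\{x_0x_1,\,x_1\},\qquad\text{the core},\qquad\{x_{\ell+1},\,x_{\ell+1}x_{\ell+2}\},\qquad\{x_{\ell+2}\}.
\]
Assign each label of $G$ to one of the five zones, independently and uniformly at random. Keep a good walk if each of its labels is assigned to the zone in which it appears. A good walk is clean, so it is kept with probability at least $5^{-s(2\ell+5)}$. Fix an assignment which keeps $\Omega(N\delta^{\ell+2})$ walks. By averaging, there are vertices $u,v$ such that the family $\mathcal P$ of kept walks from $u$ to $v$ has size $\Omega(\delta^{\ell+2}/N)$.

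\emph{Step 3: a new labelled graph.} Let $X\subset N_G(u)$ be the set of second vertices of the walks in $\mathcal P$, and let $Y\subset N_G(v)$ be the set of their penultimate vertices. These sets are disjoint, since their labels belong to different zones. Define a bipartite graph $\Gamma$ on $X\cup Y$ by joining $x$ to $y$ if $\mathcal P$ contains a walk $ux\dots yv$. For each edge $xy$, select one such walk $P_{xy}$. By (a) we have $e(\Gamma)\geq|\mathcal P|/M$, while $v(\Gamma)\leq2\Delta$. Hence
\begin{equation}\label{dense}
\frac{e(\Gamma)}{v(\Gamma)^{2-\alpha}}=\Omega\Big(\frac{\delta^{\ell+\alpha}}{N}\Big)=\Omega(C^{\ell+\alpha}).
\end{equation}

In $\Gamma$, give $x\in X$ the labels that $x$ and $ux$ carry in $G$, and give $y\in Y$ those of $y$ and $yv$. Give the edge $xy$ all the labels on the core of $P_{xy}$. We claim that $\Gamma$ is $s'$-labelled, where $s'=\max\{M,2\ell s\}$.

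The label sets are non-empty and have size at most $2\ell s$, and (L2) follows from the assignment to zones. By (L1) for $G$ at $u$ and $v$, each label is carried by at most $2s$ vertices in each class of $\Gamma$. It remains to count the edges of $\Gamma$ at a given vertex which carry a label $z$. If the vertex is $x\in X$, then deleting $u$ from the corresponding walks $P_{xy}$ gives distinct walks of length $\ell+1$ from $x$ to $v$, each with $z$ in its interior. If there is any such edge, then (b) shows that there are at most $M$. For a vertex of $Y$ we delete $v$ instead and use the other inequality in (b). This proves the claim.

The number $s'$ does not depend on $C$, and $H$ is $\alpha$-embeddable. So by (\ref{dense}), for large $C$ the graph $\Gamma$ contains a clean copy of $H$. As $H$ is connected, one of its classes lies in $X$ and the other in $Y$.

Take the union of the walks $P_{xy}$ over the edges of this copy. Terms in different zones have no common label. Within a zone, terms coming from different vertices or different edges of the copy have no common label, because the copy is clean in $\Gamma$. Different terms coming from the same vertex or edge have no common label, because each $P_{xy}$ is clean. The union is therefore a clean copy of $H(\ell)$ in $G$, a contradiction.
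\end{proof}

It remains to run the recursion. Apart from the use of Theorem~\ref{step}, the next two lemmas follow~\cite[Section 2]{RE}. Call a rooted graph $F$ \emph{$\alpha$-sharp} if it is connected, bipartite and balanced, has density $1/\alpha$, and all its powers are $\alpha$-embeddable. By Theorem~\ref{upper}, Lemma~\ref{transfer} and the bound $f_k(n,H)\geq n-1$, an $\alpha$-sharp rooted graph $F$ satisfies
\begin{equation}\label{tight}
f_k(n,F^K)=\Theta\big(n+n^{\frac{k}{k-1}\alpha}\big)
\end{equation}
for every $k\geq2$ and all sufficiently large $K$.

For a connected bipartite rooted graph $F$, obtain $F\langle\ell\rangle$ from $F(\ell)$ by deleting the edges between hubs and roots of $F$, and then deleting any hub that has become isolated. Its roots are the roots of $F$ and the remaining hubs. They form an independent set.

\begin{lemma}\label{rooted_step}
If $F$ is $\alpha$-sharp, then $F\langle\ell\rangle$ is $\alpha'$-sharp, where $\alpha'=1-\frac1{\ell+\alpha}$.
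\end{lemma}
\begin{proof}
Both $F\langle\ell\rangle$ and $F^K$ are connected and bipartite, and $(F\langle\ell\rangle)^K\subset (F^K)(\ell)$. By Theorem~\ref{step}, all powers of $F\langle\ell\rangle$ are $\alpha'$-embeddable. If $F$ has $a$ unrooted vertices and $b$ edges, then $F\langle\ell\rangle$ has $a+(\ell-1)b$ unrooted vertices and $a+\ell b$ edges. So its density is $1/\alpha'$.

Let $S$ be a set of unrooted vertices of $F\langle\ell\rangle$, and put $S_0=S\cap V(F)$. Let $m$ be the number of edges of $F$ whose replacing path meets $S$. Since $F$ is balanced, $|S_0|\leq\alpha m$, and hence $|S|\leq(\alpha+\ell-1)m$. If one of these $m$ paths has $j$ internal vertices in $S$, then at least $j+1$ of its edges are incident with $S$. Each vertex of $S_0$ is also joined to a hub. So the number of edges incident with $S$ is at least
\[
|S|+m\geq\Big(1+\frac1{\alpha+\ell-1}\Big)|S|=\frac{|S|}{\alpha'}.\qedhere
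\]
\end{proof}

\begin{lemma}\label{all_alpha}
For every rational $\alpha\in(0,1]$ there is an $\alpha$-sharp rooted graph.
\end{lemma}
\begin{proof}
We use induction on the denominator of $\alpha$. For $\alpha=1$, take an edge rooted at one end, whose powers are the stars $K_{1,K}$. In an $s$-labelled graph, a vertex of degree at least $2s^2K$ is the centre of a clean $K_{1,K}$. Indeed, the leaves can be chosen greedily, since each leaf together with its edge rules out at most $2s^2$ neighbours. Hence stars are $1$-embeddable.

Now let $\alpha=a/b<1$ be in lowest terms. Write $\frac{b}{b-a}=\ell+\alpha_0$, with an integer $\ell\geq1$ and $\alpha_0\in(0,1]$. The denominator of $\alpha_0$ is at most $b-a<b$, so there is an $\alpha_0$-sharp rooted graph $F$. As $1-\frac1{\ell+\alpha_0}=\alpha$, the rooted graph $F\langle\ell\rangle$ is $\alpha$-sharp by Lemma~\ref{rooted_step}.
\end{proof}

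\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Lemma~\ref{all_alpha} and (\ref{tight}). If $\alpha<1$, choose $k_1\geq2$ with $\frac{k_1}{k_1-1}\alpha\leq1$, and take $K$ large enough for each of $k=2,\dots,k_1$. For $k>k_1$ we then have $n-1\leq f_k(n,F^K)\leq f_{k_1}(n,F^K)=O(n)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exponents}]
Apply Theorem~\ref{main} with $\alpha=\frac{k-1}{k}\beta$, and let $H=F^K$. If $\beta<\frac k{k-1}$, then $\rho_F>1$. So for large $K$ we have $e(H)\geq v(H)$, and $H$ contains a cycle.

Conversely, suppose that $H$ contains a cycle of length $g$. By~\cite[Theorem 2.5]{CT}, a graph $J$ with $v$ vertices and $e$ edges satisfies $f_k(n,J)=O(n+n^{\frac{kv-2}{(k-1)e}})$. Hence
\[
n-1\leq f_k(n,H)\leq f_k(n,C_g)=O\big(n+n^{\frac{k}{k-1}-\frac{2}{(k-1)g}}\big),
\]
which forces $1\leq\beta<\frac k{k-1}$.
\end{proof}

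\begin{proof}[Proof of Corollary~\ref{spider}]
The graph $K_{1,K}$ is $1$-embeddable, and $K_{m,K}(1)$ contains $K_{m+1,K}$. By Theorem~\ref{step} and induction on $m$, the graph $K_{m,K}$ is $\frac1m$-embeddable. So the star $F$ with $m$ leaves, all of them roots, is $\frac1m$-sharp. Since $T=F\langle\ell\rangle$, the result follows from Lemma~\ref{rooted_step} and (\ref{tight}).
\end{proof}

\section{Some Further Discussions}
Since $n-1\leq f_2(n,H)\leq\binom n2$, Corollary~\ref{exponents} shows that the rational exponents of $f_2$ are exactly the rationals in $[1,2]$. For $k=3$, a forest with at least one edge has exponent $\frac32$ or $2$, and both values occur~\cite[Section 1 and Lemma 2.2]{CT}. So the rational exponents of $f_3$ are exactly the rationals in $[1,\frac32]\cup\{2\}$. For larger $k$, only forests can contribute exponents outside the range of the corollary.

Conlon and Tyomkyn~\cite[Corollary 2.6]{CT} showed that $f_k(n,H)=\Theta(n)$ for bipartite $H$ with $e(H)\geq\frac{k}{k-1}v(H)-\frac2{k-1}$. Xu and Ge~\cite{XG} proved that the coefficient $\frac k{k-1}$ cannot be lowered when $k=2$, and asked about $k\geq3$. It cannot be lowered for any $k$. Indeed, take $\alpha$ slightly larger than $\frac{k-1}k$ in Theorem~\ref{main}. Then $f_k(n,F^K)$ is superlinear, while $e(F^K)/v(F^K)\to1/\alpha$ as $K\to\infty$.

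Problem A of~\cite{LY} asks, at the level of exponents, whether $\ex(n,H)=O(n^{\frac32-\varepsilon})$ implies $f_2(n,H)=\Omega(n^{1+2\varepsilon})$. Giving every vertex and edge its own label shows that an $\alpha$-embeddable graph has Tur\'an number $O(n^{2-\alpha})$. For large powers of an $\alpha$-sharp rooted graph this is tight, by the lower bound of Bukh and Conlon (see~\cite[Lemma 2.3]{KKL}). So the implication holds for all the graphs in Theorem~\ref{main}. We have not proved it for arbitrary $H$. Nor have we decided whether Theorem~\ref{upper} is tight for every balanced rooted tree. By Lemma~\ref{transfer}, the implication would follow in general from a positive answer to the following question.

\medskip
\noindent\textbf{Problem.} Let $\frac12<\alpha<1$. Is every graph $H$ with $\ex(n,H)=O(n^{2-\alpha})$ also $\alpha$-embeddable?

\end{document}
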